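\documentclass[12pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}

\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bQ}{\mathbb Q}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title[Families of complex curves via geodesics]
{Bifurcation values of families of complex curves via geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Joi\c ta and Tib\u ar proved that a smooth family of complex curves with
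finite Betti numbers and Stein total space is locally trivial exactly when the
Euler characteristic of the fibres is locally constant and no component
vanishes at infinity. Their proof uses Runge theory, Ilyashenko's covering
manifold and two fibration theorems of Meigniez. We give a short proof which
needs none of these. After a conformal change of metric the fibres have
non-positive curvature, and their geodesics trivialize the family at infinity.
\end{abstract}

\maketitle

\section{Introduction}

The bifurcation set $B(f)$ of a smooth map $f$ consists of the values having no
neighbourhood over which $f$ is a trivial $C^\infty$ fibration. If $f$ is not
proper, this set may contain regular values. For polynomials in two complex
variables they were identified by Suzuki \cite{Su} and by H\`a and L\^e
\cite{HL}: \emph{a regular value of a polynomial $\bC^2\to\bC$ is a bifurcation
value precisely when the Euler characteristic of the fibres jumps there.}

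For curves depending on several parameters there is a second obstruction,
known from the real case \cite{TZ}: a component of the fibre may vanish at
infinity (Definition \ref{d:nv}). Joi\c ta and Tib\u ar showed that there is no
other.

\begin{theorem}[{\cite[Theorem 1.1]{JT}}]\label{t:alg}
Let $X$ and $Y$ be connected nonsingular complex affine varieties of dimensions
$n+1$ and $n\ge 2$, and let $f:X\to Y$ be a morphism. A point
$\lambda\in\im f\setminus\overline{f(\Sing f)}$ lies outside $B(f)$ if and only
if $\chi(f^{-1}(t))$ is constant near $\lambda$ and no component of $f^{-1}(t)$
vanishes at infinity as $t\to\lambda$.
\end{theorem}

Nonsingular affine varieties are Stein and algebraic sets have finite Betti
numbers, so this is a special case of their analytic theorem. Given a map
$p:M\to B$ and a subset $A\subset M$, we write $A_t:=A\cap p^{-1}(t)$.

\begin{theorem}[{\cite[Theorem 1.2]{JT}}]\label{t:stein}
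Let $p$ be a holomorphic map from a connected Stein manifold $M$ to a connected
complex manifold $B$ of dimension $\dim M-1$, whose fibres have finite Betti
numbers $b_0$ and $b_1$. A point $\lambda\in\im p\setminus\overline{p(\Sing p)}$
lies outside $B(p)$ if and only if $\chi(M_t)$ is constant near $\lambda$ and
no component of $M_t$ vanishes at infinity as $t\to\lambda$.
\end{theorem}

The only earlier proof of Theorem \ref{t:stein} that we know is the original
one. It reduces to connected fibres by proving, with Runge domains, that
$b_1(M_t)$ is semicontinuous. It then shows that Ilyashenko's manifold of
universal coverings of the fibres \cite{Il} is a covering space of $M$, and
concludes by two theorems of Meigniez \cite[Corollaries 31 and 32]{Me}.

Our purpose is to prove Theorem \ref{t:stein} from textbook facts on surfaces
and Ehresmann's theorem for proper maps. The main point is the following
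statement.

\begin{theorem}\label{t:tube}
Let $p:M\to B$ be a holomorphic map of complex manifolds with
$\dim M=\dim B+1$, and let $\varphi:M\to[0,\infty)$ be a smooth strictly
plurisubharmonic exhaustion. Let $U\subset B$ be an open set over which $p$ is
a submersion, let $R$ be a regular value of $\varphi|_{M_t}$ for all $t\in U$,
and let $K$ be a union of components of $p^{-1}(U)\cap\{\varphi\le R\}$.

If the inclusion $K_t\hookrightarrow M_t$ is a homotopy equivalence for all
$t\in U$, then $p$ is a locally trivial $C^\infty$ fibration over $U$.
\end{theorem}

To prove it we multiply a Hermitian metric by a rapidly growing function of
$\varphi$. This makes the curvature of $M_t$ non-positive and, at the same
time, the boundary of $K_t$ convex. The geodesics leaving $K_t$ orthogonally
then sweep out the rest of $M_t$ exactly once, and they depend smoothly on $t$.
Theorem \ref{t:stein} follows from Theorem \ref{t:tube} by the maximum
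principle and a count of Euler characteristics, in which disconnected fibres
need no separate treatment.

Several ingredients come from earlier work. We take from \cite{JT} the
truncation by a sublevel set which carries the homology of $M_\lambda$, and the
aim of showing that the rest of each fibre consists of cylinders
\cite[Lemma 4.4]{JT}. Our count in \S\ref{s:proof} rests on the three
conditions by which Ishikawa and Nguyen \cite[Theorem 1.2]{IN} characterize the
typical values of polynomial maps $\bR^m\to\bR^{m-2}$: no vanishing component,
constant Euler characteristic, and no compact component outside a large ball.
Combined with the maximum principle, their theorem covers polynomial maps
$\bC^{n+1}\to\bC^n$. Proposition \ref{p:exp} is a classical variant of the
Cartan--Hadamard theorem, cf.\ \cite{He,BO}, and gaining positivity by composing
$\varphi$ with a convex function is a standard device, cf.\ \cite{Ho}. Our
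contribution is to use these last two tools to construct the trivialization.

\section{Vanishing at infinity}

Let $p:M\to B$ be a smooth map and let
$\lambda\in B\setminus\overline{p(\Sing p)}$.

\begin{definition}[{\cite[Definition 2.1]{JT}}]\label{d:nv}
A component \emph{vanishes at infinity as $t\to\lambda$} if there are points
$t_j\to\lambda$ and components $C_j$ of $M_{t_j}$ such that each compact subset
of $M$ meets $C_j$ for only finitely many $j$. Otherwise $p$ has
\emph{property (NV)} at $\lambda$.
\end{definition}

This condition cannot be dropped from Theorem \ref{t:alg}: in
\cite[\S 2.1]{JT} one finds a polynomial map $\bC^3\to\bC^2$ with a regular
bifurcation value near which every fibre is $\bC\sqcup\bC$. We use (NV) only
through the next lemma, a form of which occurs in the proof of
\cite[Lemma 5.1]{JT}.

\begin{lemma}\label{l:nv}
Assume (NV) at $\lambda$. If an open set $V\subset M$ meets every component of
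$M_\lambda$, then it meets every component of $M_t$ for all $t$ near $\lambda$.
\end{lemma}

\begin{proof}
Otherwise there are $t_j\to\lambda$ and components $C_j$ of $M_{t_j}$ disjoint
from $V$. By (NV), after passing to a subsequence, there are points
$x_j\in C_j$ converging to some $x\in M_\lambda\setminus V$. Join $x$ to a point
of $V$ by a smooth embedded arc $[0,1]\to M_\lambda$. Extend its velocity to a
compactly supported smooth section of the vector bundle $\ker dp$ over
$M\setminus\Sing p$. The time-one map $\psi$ of this vector field preserves
each component of each fibre, and $\psi(x)\in V$. Hence
$\psi(x_j)\in C_j\cap V$ for large $j$, a contradiction.
\end{proof}

\section{Preliminary results}

We quote three classical theorems.

\begin{itemize}
\item[(E)] \emph{Ehresmann's theorem} (see \cite[\S 3]{La}). Let $N$ be a
manifold with boundary and $q:N\to D$ a proper smooth map to an open ball. If
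$q$ and $q|_{\partial N}$ are submersions, then $q$ is a trivial $C^\infty$
fibration.

\item[(C)] \emph{The covering criterion} \cite[Ch.~IV, Theorem 4.6]{KN}. A local
isometry between connected Riemannian manifolds without boundary, whose source
is complete, is a covering map.

\item[(S)] \emph{The classification of surfaces} (see \cite{Ri}, after capping
the boundary with discs). A connected orientable surface $E$ with compact
boundary and finite $b_1$ is homeomorphic to a compact surface, of some genus
$\gamma$ and with $b$ boundary circles, minus a finite number $e$ of interior
points. In particular $\chi(E)=2-2\gamma-b-e$.
\end{itemize}

Let $(S,h)$ be a Riemannian surface without boundary, with Gaussian curvature
$\kappa_h$, and let $K\subset S$ be a compact subsurface with smooth boundary.
Let $T$ be a unit tangent vector of $\partial K$ and $\nu$ the outward unit
normal. The geodesic curvature $k_h$ of $\partial K$ is defined by
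$\nabla_T\nu=k_hT$, so that it is positive for a Euclidean disc. For
$g=e^{2u}h$ one has the usual formulas
\begin{equation}\label{eq:conf}
\kappa_g=e^{-2u}(\kappa_h-\Delta u),\qquad k_g=e^{-u}\bigl(k_h+du(\nu)\bigr),
\end{equation}
where $\nu$ and $\Delta=\operatorname{div}\operatorname{grad}$ refer to $h$.

\begin{proposition}\label{p:exp}
Let $g$ be a complete metric on $S$ such that $\kappa_g\le0$ on $S$ and
$k_g\ge0$ on $\partial K$, and let $\nu$ be the outward unit normal for $g$. If
$K\hookrightarrow S$ is a homotopy equivalence, then
$\Phi(x,s):=\exp_x(s\nu(x))$ is a diffeomorphism from
$\partial K\times[0,\infty)$ onto $S\setminus\Int K$.
\end{proposition}

\begin{proof}
We may assume that $S$, and hence $K$, is connected. By completeness $\Phi$ is
defined on $\partial K\times\bR$. For small $\varepsilon>0$ it identifies
$\partial K\times(-\varepsilon,0]$ with a collar of $\partial K$ in $K$. Glue
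$\partial K\times(-\varepsilon,\infty)$ to $K$ along this collar. We obtain a
connected surface $\widehat S$ without boundary and a smooth map
$F:\widehat S\to S$, equal to the identity on $K$ and to $\Phi$ on
$\partial K\times(-\varepsilon,\infty)$.

Let $\theta$ be arc length on $\partial K$. Along the geodesic
$s\mapsto\Phi(\theta,s)$, the Jacobi field $\partial\Phi/\partial\theta$ has
initial value $T$ and initial derivative $k_gT$. It is therefore $J(s)$ times
the parallel transport of $T$, where
\[
J''=-\kappa_gJ,\qquad J(0)=1,\qquad J'(0)=k_g\ge0 .
\]
As long as $J$ stays positive it is convex, hence non-decreasing. Thus $J\ge1$
for all $s\ge0$. Since
\[
F^*g=ds^2+J^2d\theta^2\quad\text{on }\partial K\times[0,\infty),
\]
the map $F$ is a local diffeomorphism. The metric $F^*g$ is complete, because
the function equal to $0$ on $K$ and to $s$ outside $K$ is proper and
$1$-Lipschitz. By (C), $F$ is a covering. It is surjective on fundamental
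groups, since its restriction to $K$ is. So $F$ has one sheet and is a
diffeomorphism.
\end{proof}

Finally, we record what we need from complex analysis. As in
\cite[Definition 3.1]{JT}, a complex manifold $M$ is \emph{Stein} if it has a
smooth strictly plurisubharmonic exhaustion $\varphi$, which we may take to be
non-negative. Choose any Hermitian metric $h_0$ on $M$ and put
$h:=(1+|d\varphi|_{h_0}^2)h_0$. This metric is complete, since $\varphi$ is
proper and $|d\varphi|_h\le1$. On a smooth complex curve in $M$ with local
coordinate $z$ we have $h=a|dz|^2$ with $a>0$, and
$\Delta\varphi=4a^{-1}\varphi_{z\bar z}$. So, for the map $p$ of Theorem
\ref{t:stein} or \ref{t:tube},
\begin{equation}\label{eq:sub}
\Delta\varphi>0\quad\text{on every regular fibre }(M_t,h).
\end{equation}
In particular $\varphi$ has no local maximum on a regular fibre, and such a
fibre has no compact component.

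\section{Proof of Theorem \ref{t:tube}}

Let $D$ be a coordinate ball with compact closure in $U$. We show that $p$ is
trivial over $D$. The map $(p,\varphi)$ is a submersion at the points of
$p^{-1}(U)\cap\{\varphi=R\}$. Hence $K$ is a manifold with boundary, closed in
$p^{-1}(U)$, and $p$ restricts to proper submersions $K\to U$ and
$\partial K\to U$.

\medskip\noindent
\textbf{Step 1.} \emph{There is a metric $g$ on $M$ such that, for all
$t\in D$, the fibre $M_t$ is complete, $\kappa_g\le0$ on $M_t$, and $k_g\ge0$
on $\partial K_t$.}

We start from the metric $h$ of \eqref{eq:sub}. The quantities $\kappa_h$,
$\Delta\varphi$, $\nabla\varphi$ and $k_h$ are computed within the fibres. The
first three are smooth on $p^{-1}(U)$ and the last is smooth on $\partial K$,
where the outward normal is $\nabla\varphi/|\nabla\varphi|$. With
$Z:=p^{-1}(\overline D)$, put
\[
c:=\max_{Z\cap\partial K}\frac{|k_h|}{|\nabla\varphi|},\qquad
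m(r):=\max_{Z\cap\{\varphi\le r\}}\frac{|\kappa_h|}{\Delta\varphi}
\quad(r\in\bR).
\]
These are maxima of continuous functions on compact sets, taken to be $0$ if
the set is empty. The function $c+m$ is non-decreasing, so it has a smooth
non-decreasing majorant, for instance its average over $[r,r+1]$ against a
fixed bump function. Let $\rho$ be the primitive of this majorant with
$\rho(0)=0$, and set
\[
u:=\rho\circ\varphi,\qquad g:=e^{2u}h .
\]
As $u\ge0$, the metric $g$ is complete, and so is its restriction to each
closed submanifold $M_t$. Moreover
\begin{align*}
\Delta u&=\rho'(\varphi)\Delta\varphi+\rho''(\varphi)|\nabla\varphi|^2
 \ge|\kappa_h| &&\text{on }Z,\\
du(\nu)&=\rho'(R)\,|\nabla\varphi|\ge|k_h| &&\text{on }Z\cap\partial K .
\end{align*}
By \eqref{eq:conf}, $\kappa_g\le0$ and $k_g\ge0$.

\medskip\noindent
\textbf{Step 2.} \emph{The trivialization.}

Replace $K$ by $K\cap p^{-1}(D)$. For $x\in\partial K_t$, let
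$s\mapsto\Phi(x,s)$ be the unit speed geodesic of the surface $(M_t,g)$ which
leaves $K_t$ orthogonally at $x$. By Proposition \ref{p:exp}, the map
\[
\Phi:\partial K\times[0,\infty)\longrightarrow p^{-1}(D)\setminus\Int K
\]
is a diffeomorphism over each $t\in D$, and so it is bijective. It is smooth,
because solutions of the geodesic equation depend smoothly on the initial data
and on the parameter $t$. Both sides submerse onto $D$, and $d\Phi$ is
invertible on the tangent spaces of the fibres and induces the identity on
those of $D$. Hence $\Phi$ is a diffeomorphism.

The set $K':=K\cup\Phi(\partial K\times[0,1])$ is thus a manifold with boundary
$\Phi(\partial K\times\{1\})$. The map $p:K'\to D$ is proper, and it is a
submersion on $K'$ and on $\partial K'$. By (E), $K'$ is trivial over $D$, and
therefore so is $\Int K'$.

Choose a diffeomorphism $\sigma:[0,\infty)\to[0,1)$ with $\sigma(s)=s$ near
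$0$. The map which is the identity on $K$ and sends $\Phi(x,s)$ to
$\Phi(x,\sigma(s))$ is a diffeomorphism $p^{-1}(D)\to\Int K'$ commuting with
$p$. So $p$ is trivial over $D$. \qed

\section{Proof of Theorem \ref{t:stein}}\label{s:proof}

Suppose first that $p^{-1}(D)\simeq M_\lambda\times D$ over a neighbourhood $D$
of $\lambda$. Then $\chi(M_t)$ is constant on $D$. Take a finite set $A$
meeting every component of $M_\lambda$ and a compact neighbourhood
$Q\subset D$ of $\lambda$. The compact set $A\times Q$ meets every component of
$M_t$ for $t\in Q$, so (NV) holds.

For the converse we construct a set $K$ to which Theorem \ref{t:tube} applies.
In each of the finitely many components of $M_\lambda$, choose a base point and
finitely many loops through it which generate the first rational homology group
of that component. Let $W$ be the union of all these points and loops. By
Sard's theorem, $\varphi|_{M_\lambda}$ has a regular value $R>\max_W\varphi$.

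The points of $\{\varphi=R\}$ where $(p,\varphi)$ is not a submersion form a
compact set disjoint from $M_\lambda$. Hence there is a ball
$D\subset B\setminus\overline{p(\Sing p)}$ around $\lambda$ such that $R$ is a
regular value of $\varphi|_{M_t}$ for all $t\in D$. By (E), the set
$p^{-1}(D)\cap\{\varphi\le R\}$ is trivial over $D$. Let $K$ be the union of
those of its components which meet $W$. Then $K\simeq K_\lambda\times D$, each
component of $M_\lambda$ contains exactly one component of $K_\lambda$, and
$H_1(K_\lambda,\bQ)\to H_1(M_\lambda,\bQ)$ is onto. Both surfaces have $b_2=0$,
as $M_\lambda$ has no compact component. Therefore
\begin{equation}\label{eq:core}
b_0(K_t)=b_0(M_\lambda)\quad\text{and}\quad\chi(K_t)\le\chi(M_\lambda)
\qquad\text{for all }t\in D.
\end{equation}

\begin{lemma}\label{l:count}
For $t\in D$, the surface $M_t\setminus\Int K_t$ has finitely many components
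$E$. Each of them is non-compact and has finite Betti numbers, and
\[
\sum_E\chi(E)\ \ge\ \chi(M_t)-\chi(M_\lambda).
\]
\end{lemma}

\begin{proof}
The surfaces $K_t$ and $M_t\setminus\Int K_t$ meet along finitely many circles.
The Mayer--Vietoris sequence gives the finiteness assertions and the equality
$\chi(M_t)=\chi(K_t)+\sum_E\chi(E)$. The inequality then follows from
\eqref{eq:core}.

The function $\varphi|_E$ cannot attain a maximum on $\partial E$, where its
derivative in the direction pointing into $E$ is positive. By \eqref{eq:sub} it
cannot attain one in the interior either. So $E$ is not compact.
\end{proof}

Now assume (NV) and the constancy of $\chi(M_t)$ near $\lambda$. By Lemma
\ref{l:nv} with $V=\Int K$, we may shrink $D$ so that, for all $t\in D$, every
component of $M_t$ meets $K_t$ and $\chi(M_t)=\chi(M_\lambda)$. Each $E$ then
has non-empty boundary, since otherwise it would be a component of $M_t$
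missing $K_t$. In the notation of (S) we thus have $b\ge1$, and $e\ge1$ because
$E$ is not compact. Hence
\begin{equation}\label{eq:cyl}
\chi(E)=2-2\gamma-b-e\le0,\quad
\text{with equality only if }E\simeq S^1\times[0,\infty).
\end{equation}
But $\sum_E\chi(E)\ge0$ by Lemma \ref{l:count}. So every $E$ is a half-cylinder
attached to $K_t$ along its boundary circle, and $K_t$ is a deformation retract
of $M_t$. By Theorem \ref{t:tube}, $\lambda\notin B(p)$. This proves Theorem
\ref{t:stein}, and with it Theorem \ref{t:alg}. \qed

\section{Some consequences}

The case of connected fibres, which is the main step in \cite{JT}, now comes
out as a corollary.

\begin{corollary}[{\cite[Theorem 1.3]{JT}}]
If the map $p$ of Theorem \ref{t:stein} is a surjective submersion whose fibres
are connected and have the same $b_1$, then $p$ is a locally trivial fibration.
\end{corollary}

\begin{proof}
The number $\chi(M_t)=1-b_1$ is constant. Since the fibres are connected, a
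local section of $p$ near $\lambda$ shows that (NV) holds at $\lambda$.
\end{proof}

Lemma \ref{l:count} also yields the two criteria in which (NV) is not assumed.

\begin{corollary}[{cf.\ \cite[Corollary 6.1]{JT}}]
Let $p$ and $\lambda$ be as in Theorem \ref{t:stein}, with $\chi(M_t)$ constant
near $\lambda$. Then $\lambda\notin B(p)$ in each of the following cases:
\begin{enumerate}
\item[(a)] for $t$ near $\lambda$, every component of $M_t$ has $b_1\ge2$;
\item[(b)] for $t$ near $\lambda$, every component of $M_t$ has $b_1\ge1$, and
$b_0(M_t)=b_0(M_\lambda)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Consider the surfaces $E$ of Lemma \ref{l:count}. Those with boundary satisfy
\eqref{eq:cyl}. Those without boundary are components of $M_t$, and have
$\chi(E)=1-b_1(E)\le0$. By the lemma, $\chi(E)=0$ for every $E$, so those with
boundary are half-cylinders.

In case (a), the equality $\chi(E)=0$ rules out any $E$ without boundary. In
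case (b) there is none either: by \eqref{eq:core}, the number of components of
$M_t$ which meet $K_t$ is $b_0(K_t)=b_0(M_\lambda)=b_0(M_t)$. In both cases
Theorem \ref{t:tube} applies.
\end{proof}

\begin{remark}
The complex structure served only to orient the fibres and to obtain
\eqref{eq:sub}. The criterion of Theorem \ref{t:stein} therefore holds, with
the same proof, for any smooth submersion whose fibres are orientable surfaces
with finite Betti numbers, provided that the total space has a Riemannian
metric $h_0$ and a smooth exhaustion $\varphi$ with positive Laplacian on every
fibre. An example is a properly embedded submanifold of $\bR^N$ fibred by
minimal surfaces of $\bR^N$, where $\varphi=\|x\|^2$ has Laplacian $4$.
\end{remark}

\begin{remark}
The criterion does not extend to fibres of higher dimension. There is a
polynomial map $\bC^4\to\bC^2$ with a regular bifurcation value near which all
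fibres are connected and diffeomorphic \cite{JT2}.
\end{remark}

\end{document}
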